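\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem*{de*}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The structure theorem for asymptotic expanders]{A short proof of the structure theorem for asymptotic expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05C48, 51F30. Secondary: 46L05.}
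\keywords{Asymptotic expanders; averaging projection; uniform Roe algebra; quasi-locality.}

\begin{abstract}
Khukhro, Li, Vigolo and Zhang characterised asymptotic expanders by the existence of a uniform exhaustion by expanders. We give a shorter proof, which covers graphs and metric spaces at once and has no case distinctions. The expander is the larger of two distant sets chosen to maximise a quadratic function of their sizes. We also prove their characterisation in terms of the uniform Roe algebra directly, using neither the structure theorem nor Cheeger's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the structure theorem of Khukhro, Li, Vigolo and Zhang \cite{KLVZ}: if all linearly large sets in a finite space expand, then deleting a small proportion of the points leaves an expander, and conversely. We reprove this theorem and its principal application to operator algebras. The theorems are theirs, and our contribution is to simplify the proofs. No outside result beyond linear algebra is used.

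\subsection{Background}
Write $\partial_RA$ for the set of points outside $A$ at distance at most $R$ from $A$. The following notion is due to Li, Nowak, \v{S}pakula and Zhang \cite{LNSZ}.

\begin{de*}
Finite metric spaces $X_n$ with $\abs{X_n}\to\infty$ form a sequence of \emph{asymptotic expanders} if each $\alpha\in(0,\frac12]$ admits constants $c\in(0,1)$ and $R>0$, independent of $n$, such that
\[
 \abs{\partial_RA}>c\abs{A}\qquad\text{whenever } A\subseteq X_n \text{ and } \alpha\abs{X_n}\le\abs{A}\le\tfrac12\abs{X_n}.
\]
\end{de*}

They showed that this condition is equivalent to the quasi-locality of the averaging projection of the sequence. The structure theorem was developed in \cite{KLVZ} to answer their questions about that projection and about coarse embeddings.

\subsection{The main structure results}
There are two versions, \cite[Theorem~3.5]{KLVZ} for graphs and \cite[Theorem~3.7]{KLVZ} for metric spaces. The terminology is recalled in Section~\ref{sec:prelim}.

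\begin{alphthm}[Theorem~\ref{thm:graph}]\label{A}
For finite connected graphs $X_n$ of uniformly bounded degree with $\abs{X_n}\to\infty$, being asymptotic expanders is equivalent to admitting a uniform exhaustion by expanders.
\end{alphthm}

\begin{alphthm}[Theorem~\ref{thm:general}]\label{B}
For arbitrary finite metric spaces $X_n$ with $\abs{X_n}\to\infty$, being asymptotic expanders is equivalent to the existence of $c>0$ with the following property. For each $\alpha>0$ there is an $R>0$ such that every $X_n$ contains a $(c,R)$-expander with at least $(1-\alpha)\abs{X_n}$ points.
\end{alphthm}

The proof in \cite{KLVZ} deletes a maximal set $F$ among those that have small boundary and contain at most half of the points. A set $A$ in the complement then has large boundary, since otherwise it could be added to $F$. This reasoning fails when $F\cup A$ exceeds the cap on the size. Such sets $A$ need a second argument, which is different for graphs and for metric spaces.

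We keep the idea of adding $A$ to $F$, but remove the cap. Let $\mu$ be the normalised counting measure. Among \emph{all} pairs of sets with $d(F,Y)>R$, we maximise
\[
 \mu(F)+\mu(Y)+c\,\mu(F)\mu(Y).
\]
By symmetry we may take $F$ to be the smaller set. Comparison with $(\emptyset,X)$ shows that $Y$ is almost everything, and moving $A$ from $Y$ to $F$ shows that $Y$ is an expander. These two comparisons (Lemma~\ref{lem:key}) serve for sets $A$ of every size, and for both theorems. The converse (Lemma~\ref{lem:converse}) is also a single estimate.

\begin{rmk}
Deleting badly expanding sets is a familiar technique in graph theory. The closest statements are in Krivelevich's survey \cite[Sections~2 and~5]{Kri}, where the cap is dealt with by assuming expansion for sets of up to two thirds of the vertices. In the same spirit, the recent account of Zhang and Zhu \cite[Section~4]{ZZ} first extends the expansion inequality, by a case analysis, to sets of measure up to $7/8$. No such extension is needed here. A related maximality argument for group actions is due to Marrakchi \cite{Mar}.
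\end{rmk}

\subsection{The uniform Roe algebra}
The principal application of the structure theorem is \cite[Theorem~C]{KLVZ}.

\begin{alphthm}[Theorem~\ref{thm:roe}]\label{C}
Suppose that the finite metric spaces $X_n$ have uniformly bounded geometry and $\abs{X_n}\to\infty$. Their averaging projection lies in the uniform Roe algebra if and only if it is quasi-local, and if and only if they are asymptotic expanders.
\end{alphthm}

The proof in \cite{KLVZ}, and those of the weighted extensions in \cite{LSZ,ZZ}, first construct an exhaustion and then use the spectral gap of the exhausting expanders. We need neither step. A greedy matching shows that a power of a random walk is close to the averaging projection on bounded functions. Maximising a quadratic form over a cube then turns this into an estimate in operator norm.

\subsection*{Overview}
Section~\ref{sec:prelim} fixes notation and compares expansion at different scales. Section~\ref{sec:structure} proves Theorems~\ref{A} and~\ref{B}. Section~\ref{sec:roe}, which is independent of it, proves Theorem~\ref{C}. Section~\ref{sec:comments} contains two closing comments.

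\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
For a non-empty finite metric space $X$ and $A\subseteq X$, let $\mu(A)=\abs{A}/\abs{X}$. We put $d(A,B)=\infty$ if $A$ or $B$ is empty. For $A\subseteq Y\subseteq X$, set
\[
 N_R(A)=\{x\in X\mid d(x,A)\le R\},\qquad \partial_RA=N_R(A)\sm A,\qquad \partial^Y_RA=Y\cap\partial_RA.
\]
Connected graphs carry their path metric, so $\partial^Y_1A$ is the vertex boundary of $A$ in the subgraph induced on $Y$. A sequence of spaces has \emph{uniformly bounded geometry} if, for each $R$, the cardinalities of all their $R$-balls have a common bound. Graphs of uniformly bounded degree have this property.

\subsection{Expanders and asymptotic expanders}

\begin{de}
Let $X$ be a finite metric space and $\alpha,c,R>0$.
\begin{itemize}
\item $X$ is \emph{$(\alpha,c,R)$-expanding} if $\mu(\partial_RA)>c\mu(A)$ whenever $\alpha\le\mu(A)\le\frac12$.
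\item A subset $Y\subseteq X$ is a \emph{$(c,R)$-expander} if $\mu(\partial^Y_RA)>c\mu(A)$ whenever $A\subseteq Y$ and $0<\mu(A)\le\frac12\mu(Y)$.
\item $X$ is \emph{$(\alpha,R)$-joined} if $d(A,B)\le R$ whenever $\mu(A),\mu(B)\ge\alpha$.
\end{itemize}
\end{de}

These properties persist when $\alpha$ is increased or $c$ is decreased. The spaces $X_n$ are asymptotic expanders when, for each small $\alpha$, they are all $(\alpha,c,R)$-expanding with the same $c$ and $R$.

\begin{de}
A \emph{uniform exhaustion by expanders} of a sequence of graphs $X_n$ consists of numbers $\alpha_k\to0$ and $c_k>0$, together with $(c_k,1)$-expanders $Y_{n,k}\subseteq X_n$ satisfying $\abs{Y_{n,k}}\ge(1-\alpha_k)\abs{X_n}$ for all $n$ and $k$.
\end{de}

The next observations are standard (compare \cite[Section~3]{LNSZ} and \cite[Section~2]{KLVZ}).

\begin{lem}\label{lem:scale}
Let $X$ be a finite metric space and $0<\alpha\le\frac14$.
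\begin{enumerate}
\item If $X$ is an $(\alpha,c,R)$-expanding connected graph whose $R$-balls have at most $K$ points, then it is $(\alpha,c/K,1)$-expanding.
\item If $X$ is $(\alpha,c,R)$-expanding and $j\in\mathbb N$ satisfies $(1+c)^j\alpha>\frac12$, then $X$ is $(\alpha,2jR)$-joined.
\item If $X$ is $(\alpha,R)$-joined, then it is $(\alpha,\frac12,R)$-expanding.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A path leaving $A$ passes through $\partial_1A$. Hence $\partial_RA\subseteq N_R(\partial_1A)$, and $\abs{\partial_RA}\le K\abs{\partial_1A}$.

(2) Let $\mu(A)\ge\alpha$. The measures of $A,N_R(A),N_{2R}(A),\dots$ grow by a factor of at least $1+c$ at each step until they exceed $\frac12$. So $\mu(N_{jR}(A))>\frac12$, and any two such neighbourhoods meet.

(3) If $\alpha\le\mu(A)\le\frac12$, then $\mu(X\sm N_R(A))<\alpha$. Hence $\mu(\partial_RA)>\frac12-\alpha\ge\frac14\ge\frac12\mu(A)$.
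\end{proof}

\subsection{Roe algebras and averaging projections}
Let $X=\bigsqcup_nX_n$ be a coarse disjoint union: its metric extends that of each $X_n$, and $d(X_n,X_m)\to\infty$ as $n+m\to\infty$ with $n\ne m$. Characteristic functions $\chi_A$ act on $\ell^2(X)$ by multiplication.

A bounded operator $T$ has \emph{propagation at most $R$} if $\chi_AT\chi_B=0$ whenever $d(A,B)>R$. The \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of the operators of finite propagation. We call $T$ \emph{quasi-local} if each $\varepsilon>0$ admits an $R$ with $\norm{\chi_AT\chi_B}<\varepsilon$ whenever $d(A,B)>R$. Every element of $C^*_u(X)$ is plainly quasi-local.

The \emph{averaging projection} is $P_X=\bigoplus_nP_n$, where $P_n$ is the orthogonal projection of $\ell^2(X_n)$ onto the constant functions. Since $P_n$ has rank one,
\begin{equation}\label{eq:rankone}
 \norm{\chi_AP_n\chi_B}=\sqrt{\mu(A)\mu(B)}\qquad(A,B\subseteq X_n).
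\end{equation}

\section{Structure theorem for asymptotic expanders}\label{sec:structure}

Both structure theorems follow from two lemmas about a single finite metric space $X$ at a fixed scale $R$.

\begin{lem}\label{lem:key}
Let $0<\alpha\le\frac18$ and $0<c\le1$. If $X$ is $(\alpha,c,R)$-expanding, then it contains a $(c/8,R)$-expander $Y$ with $\mu(Y)>1-2\alpha$.
\end{lem}

\begin{proof}
Among all pairs of subsets with $d(F,Y)>R$, choose one that maximises
\[
 \Phi(F,Y)=\mu(F)+\mu(Y)+c\,\mu(F)\mu(Y).
\]
Write $f=\mu(F)$ and $y=\mu(Y)$. By symmetry we may assume $f\le y$, so that $f\le\frac12$. From $\Phi(F,Y)\ge\Phi(\emptyset,X)=1$ we get
\[
 \mu(\partial_RF)\le1-f-y\le cfy\le cf.
\]
The hypothesis therefore forces $f<\alpha$, and then $y\ge1-2f>1-2\alpha$.

Let $A\subseteq Y$ have measure $a\in(0,y/2]$, and put $b=\mu(\partial^Y_RA)$. The sets $F\cup A$ and $Y\sm N_R(A)$ are more than $R$ apart, and their measures are $f+a$ and $y-a-b$. Hence
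\[
 0\ge\Phi\bigl(F\cup A,\,Y\sm N_R(A)\bigr)-\Phi(F,Y)=ca(y-f-a)-b\bigl(1+c(f+a)\bigr).
\]
Here $y-f-a\ge y/2-f>\frac12-2\alpha\ge\frac14$ and $1+c(f+a)\le2$. Thus $b>ca/8$.
\end{proof}

\begin{lem}\label{lem:converse}
Let $\alpha>0$ and $0<c\le1$. If $X$ contains a $(c,R)$-expander $Y$ with $\mu(Y)\ge1-\alpha/2$, then $X$ is $(\alpha,c/5,R)$-expanding.
\end{lem}

\begin{proof}
Let $A\subseteq X$ have measure $a\in[\alpha,\frac12]$, and put $b=\mu(\partial_RA)$. The set $B=X\sm N_R(A)$ has measure $1-a-b\ge a-b$. So the disjoint sets $A\cap Y$ and $B\cap Y$ both have measure at least $a/2-b$. Since $d(A,B)>R$, the $R$-boundary in $Y$ of either one lies in $\partial_RA$. The smaller one fills at most half of $Y$, so $b\ge c(a/2-b)$. This gives $b\ge ca/4>ca/5$.
\end{proof}

\subsection{Graph case}

\begin{thm}\label{thm:graph}
Finite connected graphs $X_n$ of uniformly bounded degree with $\abs{X_n}\to\infty$ are asymptotic expanders if and only if they admit a uniform exhaustion by expanders.
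\end{thm}

\begin{proof}
Suppose they are asymptotic expanders, and let $\alpha_k=\frac1{4k}$ for $k\ge1$. By Lemma~\ref{lem:scale}(1), there is $c_k'\in(0,1)$ such that every $X_n$ is $(\alpha_k/2,c'_k,1)$-expanding. Lemma~\ref{lem:key} provides the sets $Y_{n,k}$, with $c_k=c'_k/8$.

Conversely, given $\alpha$, choose $k$ with $\alpha_k\le\alpha/2$. We may assume $c_k\le1$. By Lemma~\ref{lem:converse}, every $X_n$ is $(\alpha,c_k/5,1)$-expanding.
\end{proof}

\subsection{General case}

\begin{thm}\label{thm:general}
Finite metric spaces $X_n$ with $\abs{X_n}\to\infty$ are asymptotic expanders if and only if there are $c>0$, positive numbers $\alpha_k$ decreasing to $0$, scales $R_k>0$, and $(c,R_k)$-expanders $Y_{n,k}\subseteq X_n$ with $\abs{Y_{n,k}}\ge(1-\alpha_k)\abs{X_n}$ for all $n$ and $k$.
\end{thm}

\begin{proof}
Suppose they are asymptotic expanders, and again let $\alpha_k=\frac1{4k}$. By Lemma~\ref{lem:scale}(2) and~(3), there is $R_k$ such that every $X_n$ is $(\alpha_k/2,\frac12,R_k)$-expanding. Lemma~\ref{lem:key} provides the sets $Y_{n,k}$, with $c=\frac1{16}$. The converse is Lemma~\ref{lem:converse}, applied with any $k$ such that $\alpha_k\le\alpha/2$.
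\end{proof}

\section{The averaging projection and the uniform Roe algebra}\label{sec:roe}

In the next two lemmas, $X$ is a finite metric space and $P$ is the orthogonal projection onto the constants. We work in the real Hilbert space $L^2(X,\mu)$. A real matrix has the same operator norm there as on the complex space $\ell^2(X)$.

Given $R$, call two distinct points an \emph{edge} if they are at distance at most $R$. The Laplacian of this graph is $\Delta g(x)=\sum_{d(x,y)\le R}(g(x)-g(y))$, and it satisfies
\[
 \ip{\Delta g,g}=\frac1{\abs X}\sum_{\text{edges }\{x,y\}}(g(x)-g(y))^2.
\]
We first prove a Poincar\'e inequality with an additive error. As in the usual proof of Cheeger's inequality, we split the function at a median.

\begin{lem}\label{lem:poincare}
If $X$ is $(\alpha,R)$-joined and $g\in[-1,1]^X$, then
\[
 \norm{g-Pg}^2\le\ip{\Delta g,g}+8\alpha.
\]
\end{lem}

\begin{proof}
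Let $m$ be a median of $g$. Choose disjoint sets $L$ and $U$ of size $\lfloor\abs X/2\rfloor$ with $g\le m$ on $L$, $g\ge m$ on $U$, and $g=m$ at the remaining point if there is one. Take a maximal family of disjoint edges from $L$ to $U$. For each of these edges $\{x,y\}$,
\[
 (g(x)-m)^2+(g(y)-m)^2\le(g(x)-g(y))^2.
\]
The unmatched parts of $L$ and $U$ have equal size and are more than $R$ apart, so each has measure less than $\alpha$. On them $(g-m)^2\le4$. Summing gives $\norm{g-Pg}^2\le\norm{g-m}^2\le\ip{\Delta g,g}+8\alpha$.
\end{proof}

We claim no novelty for the second lemma. Up to a constant it follows from the Grothendieck--Pietsch factorisation (see \cite{Tro}), and Janzer, Tomon and Yip \cite{JTY} obtain closely related statements by elementary means. Here is a direct proof.

\begin{lem}\label{lem:cube}
Let $\varepsilon>0$, and let $T$ be an operator with $\norm{Tf}\le\varepsilon^2$ for all $f\in[-1,1]^X$. Then there is $Y\subseteq X$ with $\mu(X\sm Y)\le\varepsilon^2$ and $\norm{T\chi_Y}\le\varepsilon$.
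\end{lem}

\begin{proof}
Let $f$ maximise $Q(f)=\norm{Tf}^2-\varepsilon^2\norm f^2$ on $[-1,1]^X$, and put $Y=\{x\mid\abs{f(x)}<1\}$. Since $Q(f)\ge Q(0)=0$,
\[
 \varepsilon^2\mu(X\sm Y)\le\varepsilon^2\norm f^2\le\norm{Tf}^2\le\varepsilon^4.
\]
If $h$ is supported in $Y$, then $f\pm th\in[-1,1]^X$ for small $t>0$. Therefore $2t^2Q(h)=Q(f+th)+Q(f-th)-2Q(f)\le0$, that is, $\norm{Th}\le\varepsilon\norm h$.
\end{proof}

\begin{thm}\label{thm:roe}
Let $X$ be a coarse disjoint union of finite metric spaces $X_n$ with uniformly bounded geometry and $\abs{X_n}\to\infty$. These conditions are equivalent:
\begin{enumerate}
\item $P_X\in C^*_u(X)$;
\item $P_X$ is quasi-local;
\item the spaces $X_n$ are asymptotic expanders.
\end{enumerate}
\end{thm}

\begin{proof}
We have already noted that (1) implies (2). If (2) holds, then by \eqref{eq:rankone} each $\alpha$ admits an $R$ such that every $X_n$ is $(\alpha,R)$-joined. Lemma~\ref{lem:scale}(3) then gives (3).

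Assume (3), fix $\varepsilon\in(0,1)$, and put $\alpha=\varepsilon^4/9$. By Lemma~\ref{lem:scale}(2), there is $R$ such that every $X_n$ is $(\alpha,R)$-joined. Let $K$ bound the cardinalities of the $R$-balls, and fix an integer $k\ge K/\alpha$.

On $X_n$ we have $0\le\Delta\le2K$. So $M_n=1-\Delta/(2K)$ is a symmetric stochastic matrix with spectrum in $[0,1]$ and propagation at most $R$. If $f\in[-1,1]^{X_n}$, then $g=M_n^kf$ lies in the same cube, $P_ng=P_nf$, and
\[
 \ip{\Delta g,g}=2K\ip{(1-M_n)M_n^{2k}f,f}\le2K\max_{0\le t\le1}(1-t)t^{2k}\le\frac Kk\le\alpha.
\]
Lemma~\ref{lem:poincare} gives $\norm{(M_n^k-P_n)f}^2\le9\alpha=\varepsilon^4$. Apply Lemma~\ref{lem:cube} to $M_n^k-P_n$, and call the resulting set $Y_n$. By \eqref{eq:rankone},
\[
 \norm{M_n^k\chi_{Y_n}-P_n}\le\norm{(M_n^k-P_n)\chi_{Y_n}}+\norm{P_n\chi_{X_n\sm Y_n}}\le2\varepsilon.
\]
Thus the contraction $\bigoplus_nM_n^k\chi_{Y_n}$, which has propagation at most $kR$, is within $2\varepsilon$ of $P_X$. This proves (1).
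\end{proof}

\section{Comments}\label{sec:comments}

Lemmas~\ref{lem:key} and~\ref{lem:converse} never select a subset of prescribed size, and they place no bound on degrees or balls. They therefore hold, with the same proofs, for any probability measure $\mu$ on $X$. In Section~\ref{sec:structure} the degree bound enters only through Lemma~\ref{lem:scale}(1), to pass from scale $R$ to scale $1$.

We have not tried to optimise constants. In particular, the quantitative form of Theorem~\ref{C} in \cite{ZZ} has a better dependence of the approximation error on the quasi-locality parameter than Section~\ref{sec:roe} provides.

\end{document}
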